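\documentclass{amsart}
\usepackage{amssymb,amsthm,amsmath,hyperref}
\numberwithin{equation}{section}
\allowdisplaybreaks

\def\B{\mathbb{B}}
\def\C{\mathbb{C}}
\def\N{\mathbb{N}}
\def\R{\mathbb{R}}
\def\T{\mathbb{T}}
\def\cA{\mathcal{A}}
\def\cE{\mathcal{E}}
\def\cH{\mathcal{H}}
\def\cP{\mathcal{P}}
\def\cS{\mathcal{S}}
\def\cT{\mathcal{T}}
\def\cU{\mathcal{U}}
\def\bT{\mathbf{T}}
\def\bm{\mathbf{m}}
\newcommand{\End}{\mathrm{End}}
\newcommand{\SU}{\mathrm{SU}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\diag}{\operatorname{diag}}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{example}[theorem]{Example}

\begin{document}

\title[Commuting Toeplitz Operators Beyond Multiplicity-Free Restrictions]{Commuting Toeplitz Operators on Bounded Symmetric Domains Beyond Multiplicity-Free Restrictions}
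\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
On every irreducible bounded symmetric domain other than the disk, we construct algebras of bounded symbols whose Toeplitz operators commute on all weighted Bergman spaces, although no group that preserves the symbols has a multiplicity-free restriction of the holomorphic discrete series. The symbols are the functions that are constant on the members of an explicit pencil of real hypersurfaces. In higher rank, a generic pencil of concentric type yields a maximal Abelian algebra, diagonalized by a basis of polynomials, for all but countably many weights. We also attach to every biholomorphism in the identity component a $C^*$-algebra of Toeplitz operators that is commutative for every weight. The main tool is a relation of Yang--Baxter type in which the Berezin transform plays the role of the $R$-matrix.
\end{abstract}

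\maketitle

\section{Introduction}
Compressing multiplication operators to the weighted Bergman spaces of a bounded symmetric domain $D$ produces the Toeplitz operators, on which Berezin's quantization of $D$ is built. They seldom commute. When a whole family of them does, it can be diagonalized, and norms, spectra and invariant subspaces become accessible. Much work has therefore gone into finding the families of symbols whose Toeplitz operators commute for all weights at once, and into understanding what makes them commute.

So far the explanation has been symmetry. On the unit disk, Grudsky, Quiroga-Barranco and Vasilevski \cite{GQV} proved under a richness hypothesis that the symbols must be constant on the cycles of a pencil, hence invariant under a one-parameter group. On the unit ball $\B^n$, the symbols invariant under a maximal Abelian subgroup give commuting operators \cite{QV1,QV2}. Dawson, \'Olafsson and Quiroga-Barranco \cite{DOQ} unified these examples and extended them to all domains: $H$-invariant symbols give commuting operators whenever the holomorphic discrete series is multiplicity-free on $H$, and for compact $H$ this condition is also necessary. They raised the problem of classifying the commutative $C^*$-algebras generated by Toeplitz operators. The families found later, including those defined by moment maps, again consist of such invariant symbols \cite{CQ,DOQ2,QS,QSeng}. There are also commutative Banach algebras of a different nature \cite{Vasilevski}, but they are not self-adjoint.

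Let us say that a set of symbols is \emph{of group type} if it is contained in the space of $H$-invariant symbols for some group $H$ whose invariant symbols give commuting Toeplitz operators. A single real symbol always generates a commutative algebra, so some richness has to be required, and the natural requirement is that the symbols form a self-adjoint algebra. The basic question behind the classification problem is then the following. If the Toeplitz operators of such an algebra commute for every weight, must the algebra be of group type?

The main goal of this work is to show that the answer is negative on \emph{every} irreducible bounded symmetric domain of dimension at least two (Theorem~\ref{thm:main}), and to exhibit the mechanism that takes the place of symmetry. Let $h(z,w)$ be the polynomial whose negative powers are the weighted Bergman kernels, and let $a$ be a real element of the complexification of a maximal torus fixing the origin. Theorem~\ref{thm:pencil} states that the Toeplitz operators with symbols
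\[
 F\left(\frac{h(az,z)}{h(z,z)}\right), \qquad F \text{ bounded and Borel},
\]
commute on every weighted Bergman space. For matrix domains these are the functions of $\det(I-AZBZ^*)/\det(I-ZZ^*)$, with $A$ and $B$ real diagonal matrices. When $a$ is a generic positive contraction, the symbols have no symmetries other than the torus, and in rank at least two this is far too little to explain their commutativity (Theorem~\ref{thm:notgroup}).

These algebras are typically as large as a commutative algebra can be. It was observed in \cite{DOQ,DOQ2} that the separately radial symbols of the ball have no direct analogue in higher rank, because torus-invariant symbols no longer give commuting operators. Theorem~\ref{thm:masa} provides the missing analogue on all domains, the exceptional ones included. For a generic positive contraction $a$ and all but countably many weights, our operators have simple joint spectrum and generate a maximal Abelian von Neumann algebra. The monomials are replaced by the homogeneous polynomials that are orthogonal both for the Bergman weight and for a Gaussian determined by $a$.

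The construction is not tied to compact groups. Theorem~\ref{thm:automorphism} attaches to each biholomorphism $g$ in the identity component a $C^*$-algebra that is commutative for every weight. Its symbols are the Berezin symbols of the operators by which $g$ acts on the Bergman spaces. On the disk this recovers the elliptic, parabolic and hyperbolic pencils of \cite{GQV}.

On the ball, the symbols just described are of group type, and a different pencil is needed. Theorem~\ref{thm:ball} shows that for unit vectors $e_\pm\in\C^2$, neither parallel nor orthogonal, the functions of
\[
 \frac{(1-|(z|e_+)|^2)(1-|(z|e_-)|^2)}{1-|z|^2}
\]
give commuting Toeplitz operators on $\B^2$ for every weight and are not of group type. The example extends to all $\B^n$ with $n\geq2$. Thus what survives from the disk in all dimensions is the pencil, and not the group.

As for the method, we write a product of two Toeplitz operators as a trace over an auxiliary tensor product, and reverse the order of the factors by conjugating with an intertwining operator. This is Baxter's argument for the commutativity of transfer matrices \cite{Baxter,KRS}, and our symbols were suggested by the kernels of the $Q$-operators of $\mathrm{SL}(2,\R)$ spin chains \cite{Derkachov,DKM}. The intertwining operator comes from restriction to the diagonal and the Berezin transform, as in \cite{OO,Repka,UU}. No result from integrable systems is used in the proofs. We do not obtain a classification of all commutative algebras, and we do not know whether the exceptional weights in Theorem~\ref{thm:masa} actually occur. The commutativity statements have no exceptional weights.

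The paper is organized as follows. Section~\ref{sec:Bergman} collects the facts on Bergman spaces that we need, and Section~\ref{sec:tensor} proves the basic commutation relation. Sections~\ref{sec:pencil}, \ref{sec:automorphism} and \ref{sec:ball} treat pencils, automorphisms and the unit ball, respectively.

\section{Bergman spaces and the Faraut--Kor\'anyi expansion}
\label{sec:Bergman}
We refer to \cite{FK,Loos} for the standard facts in this section. Let $D\subset\C^n$ be an irreducible bounded symmetric domain in its Harish-Chandra realization, of rank $r$ and genus $p$. Let $G$ be the identity component of its group of biholomorphisms and $\widetilde G$ the universal cover of $G$. The stabilizer $K\subset G$ of $0$ acts linearly and contains the group $\T$ of unimodular scalars. The $G$-action extends analytically to a neighborhood of $G\times\overline D$.

The Bergman kernel of $D$ is a multiple of $h(z,w)^{-p}$, where
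\[
 h(z,w)=\overline{h(w,z)}=1-(z|w)+\cdots
\]
is a polynomial in $z$ and $\overline w$. The dots stand for terms of bidegree $(j,j)$ with $2\leq j\leq r$, and $(z|w)$ is a $K$-invariant inner product, with norm $|z|$ and Lebesgue measure $dz$. The polynomial $h$ has no zeros on $D\times\overline D$, and its powers are defined by the branch of $\log h$ that vanishes at the origin. We write $h_z=h(z,z)$. A point $z$ has singular values $\tau_1,\dots,\tau_r\geq0$, which are all less than $1$ exactly when $z\in D$, and
\begin{equation}\label{eq:singular}
 |z|^2=\sum_j\tau_j^2,\qquad h(\zeta z,z)=\prod_j(1-\zeta\tau_j^2)\quad(\zeta\in\C).
\end{equation}
Every $z$ is $K$-conjugate to a real combination of strongly orthogonal root vectors from a Chevalley basis. Hence $z$ is fixed by some conjugate-linear involution $\sigma$ that preserves $D$. Any such involution satisfies $h(\sigma x,\sigma y)=h(y,x)$.

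Fix a maximal torus $\bT\subset K$ and orthonormal coordinates given by root vectors. The elements of the complex torus $\bT^\C$ are then diagonal matrices $a=\diag(a_1,\dots,a_n)$, where the $a_j$ are distinct characters of $\bT^\C$. The conjugate matrix $\overline a$ also lies in $\bT^\C$, and $h(az,w)=h(z,\overline aw)$. We call $a$ \textbf{real} if $a=\overline a$, and we write $0<a<1$ if all $a_j$ lie in $(0,1)$.

\begin{example}\label{ex:matrix}
For the domain of $k\times l$ matrices with $ZZ^*<I$ we have $h(Z,W)=\det(I-ZW^*)$ and $p=k+l$. The torus $\bT^\C$ consists of the maps $Z\mapsto AZB$ with $A,B$ invertible and diagonal.
\end{example}

The measure $d\iota(z)=h_z^{-p}dz$ is $G$-invariant. For $\lambda>p-1$ let $d\mu_\lambda=c_\lambda h_z^\lambda\,d\iota$, normalized to have mass one. The \textbf{weighted Bergman space} $\cH_\lambda=\cH^2_\lambda(D)$ consists of the holomorphic functions in $L^2(D,\mu_\lambda)$. It has reproducing kernel $h^{-\lambda}$ and carries the holomorphic discrete series representation
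\[
 \pi_\lambda(g)f(z)=j(g^{-1},z)^{\lambda/p}f(g^{-1}z),\qquad g\in\widetilde G,
\]
where $j$ is the complex Jacobian. The unit vectors $e_z^\lambda=h_z^{\lambda/2}h(\cdot,z)^{-\lambda}$ satisfy
\begin{equation}\label{eq:coherent}
 \langle f,e^\lambda_z\rangle=h_z^{\lambda/2}f(z),\qquad
 \pi_\lambda(g)e_z^\lambda=e^{i\lambda\omega(g,z)}e^\lambda_{gz},
\end{equation}
where $\omega(g,z)=-p^{-1}\im\log j(g,z)$. For $g\in\widetilde G$ we define
\[
 \ell_g(z)=\log h(g^{-1}z,z)-\log h_z-p^{-1}\log j(g^{-1},z).
\]
Then, for every $\lambda>p-1$,
\begin{equation}\label{eq:ell}
 \langle\pi_\lambda(g)e_z^\lambda,e_z^\lambda\rangle=e^{-\lambda\ell_g(z)}.
\end{equation}
It follows that $\re\ell_g\geq0$ and $\ell_{\gamma g\gamma^{-1}}=\ell_g\circ\gamma^{-1}$ for $\gamma\in\widetilde G$.

The \textbf{Toeplitz operator} $T_\varphi=T_\varphi^{(\lambda)}$ with symbol $\varphi\in L^\infty(D)$ is defined by $\langle T_\varphi\phi,\psi\rangle_\lambda=\int\varphi\phi\overline\psi\,d\mu_\lambda$. For a set of symbols $\cA$ closed under conjugation, $\cT^{(\lambda)}(\cA)$ denotes the $C^*$-algebra generated by the corresponding operators. For a closed subgroup $H\subset G$, let $\widetilde H$ be its preimage in $\widetilde G$ and $\cA^H$ the algebra of $H$-invariant symbols. We use the following results from \cite[Sections 3 and 6]{DOQ}.
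\begin{enumerate}
\item[(a)] We have $\pi_\lambda(g)T_\varphi\pi_\lambda(g)^{-1}=T_{\varphi\circ g^{-1}}$. Moreover, $T_\varphi$ belongs to the commutant $\End_{\widetilde H}(\cH_\lambda)$ of $\pi_\lambda(\widetilde H)$ if and only if $\varphi\in\cA^H$.
\item[(b)] If $H$ is compact, then $\cT^{(\lambda)}(\cA^H)$ is commutative if and only if $\pi_\lambda|_{\widetilde H}$ is multiplicity-free.
\end{enumerate}
We say that $\cA$ is \textbf{of group type} if $\cA\subset\cA^H$ for some closed subgroup $H\subset G$ such that $\cT^{(\lambda)}(\cA^H)$ is commutative for at least one $\lambda>p-1$.

Let $\cP=\bigoplus_d\cP_d$ be the space of holomorphic polynomials, graded by degree. It is dense in $\cH_\lambda$, and a Toeplitz operator with $\T$-invariant symbol preserves each $\cP_d$. Under $K$ we have $\cP_d=\bigoplus_{|\bm|=d}\cP_\bm$, where $\bm=(m_1,\dots,m_r)$ runs through partitions. Let $K_\bm$ be the reproducing kernel of $\cP_\bm$ for the Fock inner product $\langle\phi,\psi\rangle_F=\pi^{-n}\int\phi\overline\psi e^{-|z|^2}dz$. By the theorem of Faraut and Kor\'anyi \cite{FK}, the spaces $\cP_\bm$ are mutually orthogonal for all these inner products, and
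\begin{equation}\label{eq:FK}
 h(z,w)^{-\nu}=\sum_\bm(\nu)_\bm K_\bm(z,w),\qquad
 \langle\phi,\psi\rangle_F=(\lambda)_\bm\langle\phi,\psi\rangle_\lambda\quad(\phi,\psi\in\cP_\bm),
\end{equation}
for $z,w\in D$, $\nu\in\C$ and $\lambda>p-1$. Here $(\nu)_\bm=\prod_j(\nu-\delta_j)_{m_j}$ is a product of Pochhammer symbols, with constants $0\leq\delta_j<p-1$ that depend only on $D$.

\begin{lemma}\label{lem:integrable}
For every $\lambda>p-1$, the function $h(x,y)^{-\lambda}$ is integrable with respect to $\mu_\lambda\times\mu_\lambda$.
\end{lemma}
\begin{proof}
Let $d_\bm=\dim\cP_\bm$. The kernels $K_\bm$ are orthogonal in $L^2(\mu_\lambda\times\mu_\lambda)$, with squared norms $d_\bm(\lambda)_\bm^{-2}$. By Stirling's formula,
\[
 \frac{(\lambda/2)_\bm^2}{(\lambda)_\bm^2}\leq C\prod_j(1+m_j)^{-\lambda}\leq C'\frac{(\lambda)_\bm}{(2\lambda)_\bm}.
\]
By \eqref{eq:FK} we have $\sum d_\bm(\lambda)_\bm/(2\lambda)_\bm=\int h_z^{-\lambda}d\mu_{2\lambda}=c_{2\lambda}/c_\lambda<\infty$. Hence the expansion of $h^{-\lambda/2}$ converges in $L^2(\mu_\lambda\times\mu_\lambda)$.
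\end{proof}

In particular, for bounded symbols $f_1,f_2$ and polynomials $\phi,\psi$ we have the absolutely convergent formula
\begin{equation}\label{eq:product}
 \langle T_{f_1}T_{f_2}\phi,\psi\rangle_\lambda
 =\iint\overline{\psi(x)}f_1(x)h(x,y)^{-\lambda}f_2(y)\phi(y)\,d\mu_\lambda(x)\,d\mu_\lambda(y).
\end{equation}

\section{Intertwining operators on tensor products}
\label{sec:tensor}
In this section we fix $s,t,\lambda>p-1$, and $\nu$ takes the two values $0$ and $\lambda$. We realize
\[
 \cE_\nu=\cH_{s+\nu}\otimes\overline{\cH_{t+\nu}}
\]
as the space of functions $X(x,y)$ in $L^2(\mu_{s+\nu}\times\mu_{t+\nu})$ that are holomorphic in $x$ and anti-holomorphic in $y$. It carries the representation $U_\nu=\pi_{s+\nu}\otimes\overline{\pi_{t+\nu}}$. Since $h_z\leq1$, we have $\cE_0\subset\cE_\lambda$. Put $\varepsilon^\nu_z=e_z^{s+\nu}\otimes\overline{e_z^{t+\nu}}$ and consider the restriction to the diagonal
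\[
 \rho_\nu X(z)=\langle X,\varepsilon_z^\nu\rangle=h_z^{\nu+(s+t)/2}X(z,z).
\]
It is injective, because the diagonal is a set of uniqueness for such functions. Integrating the inequality $h_z^{s+\nu}|X(z,z)|^2\leq\int|X(x,z)|^2d\mu_{s+\nu}(x)$ against $\mu_{t+\nu}$ shows that $\rho_\nu:\cE_\nu\to L^2(D,\iota)$ is bounded.

By \eqref{eq:coherent} we have $U_\nu(g)\varepsilon_z^\nu=\chi(g,z)\varepsilon^\nu_{gz}$, where $\chi=e^{i(s-t)\omega}$ does not depend on $\nu$. Hence $\rho_0$ and $\rho_\lambda$ intertwine $U_0$ and $U_\lambda$ with the same unitary representation $V$ on $L^2(D,\iota)$, given by $(V(g)\varphi)(gz)=\chi(g,z)\varphi(z)$. The operators $B_\nu=\rho_\nu\rho_\nu^*$ are twisted Berezin transforms, and they commute with $V$. The next fact is a known instance of Gelfand's trick (compare \cite{Kobayashi}), and we include its proof.

\begin{lemma}\label{lem:Berezin}
The operators $B_0$ and $B_\lambda$ commute.
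\end{lemma}
\begin{proof}
The operator $B_\nu$ has the integral kernel
\[
 \beta_\nu(z,w)=\langle\varepsilon_w^\nu,\varepsilon_z^\nu\rangle
 =\frac{(h_zh_w)^{\nu+(s+t)/2}}{h(z,w)^{s+\nu}h(w,z)^{t+\nu}},
\]
which is square integrable in each variable separately. It satisfies $\beta_\nu(gz,gw)=\chi(g,z)\overline{\chi(g,w)}\beta_\nu(z,w)$, and so do the kernels of $B_0B_\lambda$ and $B_\lambda B_0$. Moving the geodesic midpoint of $z$ and $w$ to the origin, we see that it suffices to compare the last two kernels at pairs $(z,-z)$.

Choose a conjugate-linear involution $\sigma$ preserving $D$ with $\sigma z=-z$, namely the negative of one that fixes $z$. It preserves $\iota$, and $\beta_\nu(\sigma x,\sigma y)=\beta_\nu(y,x)$. The substitution $x\mapsto\sigma x$ now gives
\[
 \int\beta_0(z,x)\beta_\lambda(x,-z)\,d\iota(x)=\int\beta_\lambda(z,x)\beta_0(x,-z)\,d\iota(x).\qedhere
\]
\end{proof}

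We define two positive operators on $\cE_0$ by
\[
 S=\rho_0^*\rho_0,\qquad R=\rho_0^*B_\lambda\rho_0.
\]

\begin{lemma}\label{lem:R}
The operators $R$ and $S$ are injective, and they commute with each other and with $U_0$. For every $X\in\cE_0$ the function $h^{-\lambda}RX$ belongs to $\cE_\lambda$, and
\begin{equation}\label{eq:R}
 h(x,y)^{-\lambda}(RX)(x,y)=(\rho_\lambda^*\rho_0SX)(x,y).
\end{equation}
\end{lemma}
\begin{proof}
Both operators commute with $U_0$ by construction, and $RS=SR$ by Lemma~\ref{lem:Berezin}. The operator $S$ is injective because $\rho_0$ is. If $RX=0$, then $\rho_\lambda^*\rho_0X=0$. Since $X\in\cE_\lambda$, this gives $0=\langle\rho_0X,\rho_\lambda X\rangle=\int|\rho_0X|^2h_z^\lambda\,d\iota$, and so $X=0$.

Both sides of \eqref{eq:R} are holomorphic in $x$ and anti-holomorphic in $y$, so it suffices to compare them at $x=y=z$. After multiplication by $h_z^{\lambda+(s+t)/2}$, the left side becomes $\rho_0RX=B_0B_\lambda\rho_0X$ and the right side becomes $B_\lambda\rho_0SX=B_\lambda B_0\rho_0X$. These agree by Lemma~\ref{lem:Berezin}.
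\end{proof}

We can now prove the commutation relation on which Sections~\ref{sec:pencil} and \ref{sec:automorphism} rest.

\begin{proposition}\label{prop:mixed}
For every $g\in\widetilde G$ and $s,t,\lambda>p-1$, the Toeplitz operators on $\cH_\lambda$ with symbols $f_1=e^{-s\ell_g}$ and $f_2=e^{-t\overline{\ell_g}}$ commute.
\end{proposition}
\begin{proof}
Fix polynomials $\phi,\psi$, and let $P_{x,y}$ be the orthogonal projection of $\cE_0$ onto the line spanned by $e_x^s\otimes\overline{e_y^t}$. By Lemma~\ref{lem:integrable} the integrals
\begin{align*}
 A&=\iint\overline{\psi(x)}h(x,y)^{-\lambda}\phi(y)P_{x,y}\,d\mu_\lambda(x)\,d\mu_\lambda(y),\\
 A'&=\iint\overline{\psi(y)}h(y,x)^{-\lambda}\phi(x)P_{x,y}\,d\mu_\lambda(x)\,d\mu_\lambda(y)
\end{align*}
converge in trace norm. By \eqref{eq:ell} we have $\Tr(U_0(g)P_{x,y})=f_1(x)f_2(y)$, and so \eqref{eq:product} gives
\begin{equation}\label{eq:traces}
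 \Tr(U_0(g)A)=\langle T_{f_1}T_{f_2}\phi,\psi\rangle_\lambda,\qquad
 \Tr(U_0(g)A')=\langle T_{f_2}T_{f_1}\phi,\psi\rangle_\lambda.
\end{equation}

We claim that
\begin{equation}\label{eq:RTT}
 SAR=RA'S.
\end{equation}
For $X,Y\in\cE_0$ we have $\langle P_{x,y}X,Y\rangle=h_x^sh_y^tX(x,y)\overline{Y(x,y)}$. With $C=c_\lambda^2/(c_{s+\lambda}c_{t+\lambda})$, it follows that
\begin{align*}
 \langle ARX,SY\rangle&=C\,\langle h^{-\lambda}RX,(\psi\otimes\overline\phi)SY\rangle_{\cE_\lambda},\\
 \langle A'SX,RY\rangle&=C\,\langle(\phi\otimes\overline\psi)SX,h^{-\lambda}RY\rangle_{\cE_\lambda},
\end{align*}
where $\phi\otimes\overline\psi$ acts as multiplication by $\phi(x)\overline{\psi(y)}$. Substituting \eqref{eq:R} and moving $\rho_\lambda^*$ to the other side of the inner product, we find that both expressions equal
\[
 C\int(\rho_0SX)\,\overline{(\rho_0SY)}\,\phi\,\overline\psi\,h_z^\lambda\,d\iota.
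\]
This proves \eqref{eq:RTT}.

Let $Q_k$ be the product of the spectral projections of $R$ and $S$ for the interval $[1/k,\infty)$. By Lemma~\ref{lem:R}, the $Q_k$ are projections that commute with $R$, $S$ and $U_0(g)$ and increase strongly to the identity. On the range of $Q_k$ the operator $J=S^{-1}R$ is bounded and invertible and commutes with $U_0(g)$, and \eqref{eq:RTT} reads $Q_kAQ_k=J(Q_kA'Q_k)J^{-1}$. Therefore $\Tr(U_0(g)Q_kAQ_k)=\Tr(U_0(g)Q_kA'Q_k)$. Letting $k\to\infty$, we conclude that the two traces in \eqref{eq:traces} are equal.
\end{proof}

\section{Commuting Toeplitz operators: pencil case}
\label{sec:pencil}
For $a\in\bT^\C$ we consider the function
\[
 v_a(z)=\frac{h(az,z)}{h(z,z)}=1+((1-a)z|z)+O(|z|^4).
\]
It is $\bT$-invariant, and $\overline{v_a}=v_{\overline a}$. For real $a$, let $\cA_a$ be the algebra of symbols $F\circ v_a$, where $F$ is a bounded Borel function on $\R$. If $a=\gamma^2$ with $\gamma$ real, then the level sets of $v_a$ are the hypersurfaces $h(\gamma z,\gamma z)=c\,h(z,z)$. They belong to the pencil spanned by the equations of the boundaries of $D$ and $\gamma^{-1}D$.

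We will diagonalize the Toeplitz operators with symbols in $\cA_a$ by means of one explicit operator on polynomials. For a linear map $b$ put $\Gamma(b)\phi(z)=\phi(bz)$, and let $\Omega_\lambda$ act on $\cP_\bm$ as the scalar $(\lambda)_\bm$. We define
\[
 \Lambda_{a,\lambda}=\Gamma(1-a)\,\Omega_\lambda^{-1}.
\]
This operator preserves each $\cP_d$. Since $\langle\phi,\psi\rangle_\lambda=\langle\Omega_\lambda^{-1}\phi,\psi\rangle_F$, its adjoint with respect to $\langle\cdot,\cdot\rangle_\lambda$ is $\Lambda_{\overline a,\lambda}$. We call $a$ \textbf{generic} if, for each $d$, the numbers $(1-a)^\alpha=\prod_j(1-a_j)^{\alpha_j}$ with $\alpha\in\N^n$ and $|\alpha|=d$ are pairwise distinct.

\begin{lemma}\label{lem:generic}
Almost every element of $\bT$, and almost every real element of $\bT^\C$, is generic. If $a$ is generic, then for all $\lambda>p-1$ outside a countable set $\Sigma_a$, the operator $\Lambda_{a,\lambda}$ has simple eigenvalues on each $\cP_d$.
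\end{lemma}
\begin{proof}
Choose $b\in\bT^\C$ with distinct entries. The zeros of $\zeta\mapsto(1-\zeta b)^\alpha$ determine $\alpha$, and $\zeta b\in\bT^\C$ for $\zeta\neq0$. Hence, for $\alpha\neq\alpha'$, the holomorphic function $(1-a)^\alpha-(1-a)^{\alpha'}$ on the connected group $\bT^\C$ is not identically zero. Its zeros therefore form a null set in every maximal totally real analytic submanifold. This proves the first claim.

On $\cP_d$ the operator $\lambda^d\Lambda_{a,\lambda}$ is rational in $\lambda$, and it tends to $\Gamma(1-a)$ as $\lambda\to\infty$. The limit has the simple eigenvalues $(1-a)^\alpha$. So the discriminant of the characteristic polynomial is a nonzero rational function of $\lambda$, and it has finitely many zeros.
\end{proof}

\begin{lemma}\label{lem:Laplace}
Let $a\in\bT^\C$, and suppose that $|v_a(z)|\geq1+\epsilon|z|^2$ on $D$ for some $\epsilon>0$. Define $v_a^{-s}$ by the branch of $\log v_a$ that vanishes at $0$. Then, for every $\lambda>p-1$, we have on $\cP_d$
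\[
 \lim_{s\to+\infty}s^{n+d}\,T^{(\lambda)}_{v_a^{-s}}=\frac{c_\lambda\pi^n}{\det(1-a)}\,\Lambda_{a,\lambda}^{-1}.
\]
\end{lemma}
\begin{proof}
The hypothesis implies $\re(1-a_j)>0$ for all $j$. Let $\phi,\psi\in\cP_d$. The part of $\int v_a^{-s}\phi\overline\psi\,d\mu_\lambda$ over $|z|\geq1/2$ is exponentially small in $s$. In the remaining part we replace $z$ by $z/\sqrt s$. The hypothesis provides a Gaussian majorant, and dominated convergence gives
\[
 s^{n+d}\langle T_{v_a^{-s}}\phi,\psi\rangle_\lambda\longrightarrow
 c_\lambda\int_{\C^n}\phi\overline\psi\,e^{-((1-a)z|z)}dz
 =\frac{c_\lambda\pi^n}{\det(1-a)}\langle\Gamma(1-a)^{-1}\phi,\psi\rangle_F.
\]
The last equality is checked on monomials. Finally, $\langle\Gamma(1-a)^{-1}\phi,\psi\rangle_F=\langle\Lambda_{a,\lambda}^{-1}\phi,\psi\rangle_\lambda$.
\end{proof}

By \eqref{eq:singular} we have $h(-z,z)\geq1+|z|^2$. Also, $|h(az,z)-h(-z,z)|\leq C\|a+I\||z|^2$ for $z\in\overline D$ and $a\in\bT$. We may thus fix a neighborhood $\cU=\{a\in\bT:\|a+I\|<\eta\}$ of $-I$ in $\bT$ such that
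\[
 \re h(az,z)\geq1+|z|^2/2\qquad(a\in\cU,\ z\in\overline D).
\]
The set $\cU$ is stable under conjugation of the entries, and Lemma~\ref{lem:Laplace} applies to its elements.

\begin{lemma}\label{lem:torus}
Let $a\in\cU$ and $\lambda>p-1$. The operators $T^{(\lambda)}_{v_a^{-s}}$ with $s>p-1$ commute with $\Lambda_{a,\lambda}$ and with each other.
\end{lemma}
\begin{proof}
If $g\in\widetilde G$ lifts $a^{-1}$, then $\ell_g-\log v_a$ is constant. By Proposition~\ref{prop:mixed}, the operator $T_{v_a^{-s}}$ commutes with $T_{v_{\overline a}^{-t}}$ for all $t>p-1$. Letting $t\to\infty$ and using Lemma~\ref{lem:Laplace}, we see that it commutes with $\Lambda_{\overline a,\lambda}$. Since $a$ is unitary, $1-\overline a=-\overline a(1-a)$, and so $\Lambda_{\overline a,\lambda}=\Gamma(-\overline a)\Lambda_{a,\lambda}$. The operator $T_{v_a^{-s}}$ commutes with $\Gamma(-\overline a)$, because $-\overline a\in\bT$ and $v_a$ is $\bT$-invariant. This proves the first claim.

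If $a$ is generic and $\lambda\notin\Sigma_a$, then the commutant of $\Lambda_{a,\lambda}$ on $\cP_d$ is commutative, which gives the second claim. Such pairs $(a,\lambda)$ are dense, and the restrictions of our operators to $\cP_d$ depend continuously on $(a,\lambda)$. So the claim holds for all pairs.
\end{proof}

The next step passes from unitary to real $a$, and from powers to arbitrary functions.

\begin{proposition}\label{prop:real}
If $a\in\bT^\C$ is real and $\lambda>p-1$, then $T_\varphi^{(\lambda)}$ commutes with $\Lambda_{a,\lambda}$ on $\cP$ for every $\varphi\in\cA_a$.
\end{proposition}
\begin{proof}
For polynomials $\phi,\psi$ and any $a\in\bT^\C$ put
\[
 W_{a,\lambda}=(\Lambda_{a,\lambda}\phi)\,\overline\psi-\phi\,\overline{\Lambda_{\overline a,\lambda}\psi}.
\]
This is a polynomial in $z,\overline z$ and $a_1,\dots,a_n$. Its coefficients are rational functions of $\lambda$ whose poles are real and less than $p-1$. For a $\T$-invariant symbol $\varphi$, the operators $T_\varphi$ and $\Lambda_{a,\lambda}$ commute if and only if $\int\varphi W_{a,\lambda}\,d\mu_\lambda=0$ for all $\phi,\psi$.

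Let $a\in\cU$. By Lemma~\ref{lem:torus},
\[
 \int_DW_{a,\lambda}\,h(az,z)^{-s}h_z^{s+\lambda-p}\,dz=0\qquad(s>p-1).
\]
Since $\log h(az,z)$ is bounded on $D$, the integral is holomorphic in $s$ for $\re s>p-1-\lambda$, and it vanishes there. Taking $\lambda=p+k+m$ and $s=-k$, we obtain
\begin{equation}\label{eq:moments}
 \int_DW_{a,p+k+m}\,h_z^m\,h(az,z)^k\,dz=0\qquad(k,m\in\N).
\end{equation}
The left side is a polynomial in $a_1,\dots,a_n$. It vanishes on an open subset of $\bT$, and hence on all of $\bT^\C$.

Now let $a$ be real. Choose a polynomial $\Delta(\lambda)$ without zeros in $(p-1,\infty)$ such that $\Delta(\lambda)W_{a,\lambda}=\sum_{i=0}^M\lambda^iW_i$, with $W_i$ independent of $\lambda$. Let $E=p+x\partial_x+y\partial_y$, acting on functions on $\R^2$. Then \eqref{eq:moments} says that
\begin{equation}\label{eq:Euler}
 \sum_{i=0}^M\int_DW_i(z)\,(E^i\Phi)\big(h_z,h(az,z)\big)\,dz=0
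\end{equation}
for $\Phi=x^my^k$. The arguments of $\Phi$ stay in a compact rectangle, on which polynomials are dense in $C^M$. So \eqref{eq:Euler} holds for every $\Phi\in C^M(\R^2)$.

Given $F\in C_c^\infty(\R)$ and $\lambda>p+M$, put $\Phi(x,y)=x^{\lambda-p}F(y/x)$ for $x>0$ and $\Phi(x,y)=0$ for $x\leq0$. This function is smooth away from the origin and homogeneous of degree $\lambda-p>M$. Hence it is of class $C^M$, and $E^i\Phi=\lambda^i\Phi$ for $i\leq M$. Now \eqref{eq:Euler} yields
\[
 \int_DW_{a,\lambda}\,F(v_a)\,h_z^{\lambda-p}\,dz=0.
\]
By analyticity in $\lambda$, this holds for every $\lambda>p-1$. Since $F$ is arbitrary, the image under $v_a$ of the finite complex measure $W_{a,\lambda}\,d\mu_\lambda$ is zero. So the identity holds for all bounded Borel functions $F$.
\end{proof}

\begin{theorem}\label{thm:pencil}
For every real $a\in\bT^\C$, the $C^*$-algebra $\cT^{(\lambda)}(\cA_a)$ is commutative on $\cH^2_\lambda(D)$ for every $\lambda>p-1$.
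\end{theorem}
\begin{proof}
It suffices to prove that $T_{F_1\circ v_a}$ and $T_{F_2\circ v_a}$ commute on each $\cP_d$. If $a$ is generic and $\lambda\notin\Sigma_a$, this follows from Proposition~\ref{prop:real} and Lemma~\ref{lem:generic}. If $F_1$ and $F_2$ are bounded and continuous, then the two restrictions depend continuously on $(a,\lambda)$, and so they commute for all real $a$ and all $\lambda>p-1$. Finally, a bounded Borel function is a bounded limit of continuous functions almost everywhere for the measure $(v_a)_*\mu_\lambda$. The corresponding operators converge on $\cP_d$ by dominated convergence.
\end{proof}

We now determine the size and the symmetries of these algebras when $0<a<1$.

\begin{lemma}\label{lem:contraction}
If $0<a<1$, then $v_a(z)\geq1+(1-\|a\|)|z|^2$ on $D$.
\end{lemma}
\begin{proof}
The operator $\Gamma(a)$ preserves $\cP_\bm$. It is positive there for the Fock inner product, with norm at most $\|a\|^{|\bm|}$. Hence $0\leq K_\bm(az,z)\leq K_\bm(\|a\|z,z)$. By \eqref{eq:FK}, the Taylor series of $\zeta\mapsto h(\zeta az,z)^{-p}$ at $0$ is dominated termwise by that of $h(\zeta\|a\|z,z)^{-p}$, whose radius of convergence exceeds $1$. It follows that $h(\zeta az,z)>0$ for $0\leq\zeta\leq1$ and that $h(az,z)\geq h(\|a\|z,z)$. By \eqref{eq:singular},
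\[
 v_a(z)\geq\prod_j\frac{1-\|a\|\tau_j^2}{1-\tau_j^2}\geq1+(1-\|a\|)|z|^2.\qedhere
\]
\end{proof}

\begin{theorem}\label{thm:masa}
Let $0<a<1$ be generic, and let $\lambda>p-1$ lie outside the countable set $\Sigma_a$. The normalized eigenvectors of $\Lambda_{a,\lambda}$ in the spaces $\cP_d$ form an orthonormal basis of $\cH^2_\lambda(D)$. The weak closure of $\cT^{(\lambda)}(\cA_a)$ is the algebra of all bounded operators that are diagonal in this basis. In particular, it is maximal Abelian.
\end{theorem}
\begin{proof}
The operator $\Lambda_{a,\lambda}$ is self-adjoint with simple eigenvalues on each $\cP_d$. This gives the basis, and Proposition~\ref{prop:real} shows that the algebra is diagonal in it.

By Lemma~\ref{lem:contraction}, the function $v_a^{-s}$ belongs to $\cA_a$ for $s>0$, and Lemma~\ref{lem:Laplace} applies. Suppose that a basis vector has degree $d$ and $\Lambda_{a,\lambda}$-eigenvalue $\kappa$. Then its eigenvalue for $T_{v_a^{-s}}$ is asymptotic to $C\kappa^{-1}s^{-n-d}$ as $s\to\infty$, where $C\neq0$ depends only on $a$ and $\lambda$. The pair $(d,\kappa)$ determines the basis vector, so any two basis vectors have different eigenvalues for some $s$. Hence the commutant of $\cT^{(\lambda)}(\cA_a)$ is the diagonal algebra, and the bicommutant theorem completes the proof.
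\end{proof}

The proof of Lemma~\ref{lem:Laplace} shows that this basis consists of the homogeneous polynomials that are orthogonal for both $d\mu_\lambda$ and $e^{-((1-a)z|z)}dz$.

\begin{theorem}\label{thm:notgroup}
Let $0<a<1$ have distinct entries, as is the case when $a$ is generic. Then the subgroup of $G$ that fixes all symbols in $\cA_a$ is $\bT$. If $D$ has rank at least $2$, then $\cA_a$ is not of group type.
\end{theorem}
\begin{proof}
An element $g\in G$ that fixes the continuous symbol $\arctan v_a$ preserves $v_a$. By Lemma~\ref{lem:contraction}, the origin is the only point where $v_a=1$, so $g\in K$. The quadratic term of $v_a$ shows that $g$ commutes with $a$. Thus $g$ is diagonal. It then centralizes the maximal torus $\bT$ of the connected group $K$, and so $g\in\bT$.

Suppose that $r\geq2$. Then $n>\dim\bT$. Indeed, by the classification the pair $(n,\dim\bT)$ is one of
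\[
 (kl,k+l-1),\quad\big(\tfrac{k(k-1)}2,k\big),\quad\big(\tfrac{k(k+1)}2,k\big),\quad\big(k,\lfloor\tfrac k2\rfloor+1\big),\quad(16,6),\quad(27,7),
\]
with $k,l\geq2$, $k\geq4$, $k\geq2$ and $k\geq3$ in the first four cases, respectively. So the $n$ characters by which $\bT$ acts on $\C^n$ satisfy a nontrivial integer relation. This gives two distinct monomials on which $\bT$ acts by the same character. If $\cA_a\subset\cA^H$, then $H\subset\bT$, and so $\pi_\lambda|_{\widetilde H}$ is not multiplicity-free for any $\lambda$. By (b) of Section~\ref{sec:Bergman}, $\cT^{(\lambda)}(\cA^H)$ is never commutative.
\end{proof}

\begin{example}
Consider the domain of $2\times2$ matrices, which is the example used in \cite{DOQ} to show that torus-invariant symbols can give noncommuting operators. With the notation of Example~\ref{ex:matrix},
\[
 v_a(Z)=\frac{\det(I-AZBZ^*)}{\det(I-ZZ^*)},\qquad A=\diag(A_1,A_2),\quad B=\diag(B_1,B_2).
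\]
The first weight space of dimension greater than one has the basis $z_{11}z_{22}$, $z_{12}z_{21}$. The operator $\Omega_\lambda$ multiplies the sum of these monomials by $\lambda(\lambda+1)$ and their difference by $\lambda(\lambda-1)$. So in this basis
\[
 \Lambda_{a,\lambda}=\frac1{\lambda(\lambda^2-1)}
 \begin{pmatrix}\lambda\xi&-\xi\\-\xi'&\lambda\xi'\end{pmatrix},
\]
where $\xi=(1-A_1B_1)(1-A_2B_2)$ and $\xi'=(1-A_1B_2)(1-A_2B_1)$. For $0<a<1$, the eigenvectors of this matrix are eigenvectors of every $T^{(\lambda)}_{F\circ v_a}$. When $\xi\neq\xi'$ they depend on the weight $\lambda$, in contrast with the monomials on the ball.
\end{example}

\section{Commuting Toeplitz operators: automorphism case}
\label{sec:automorphism}
For $g\in\widetilde G$, let $\cS_g$ be the linear span of the bounded functions $e^{-s\ell_g}$ and $e^{-s\overline{\ell_g}}$ with $s\geq0$. It depends only on the image of $g$ in $G$, since a change of lift adds a constant to $\ell_g$. No assumption is made on the fixed points of $g$ or on its Jordan decomposition.

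\begin{theorem}\label{thm:automorphism}
For every $g\in\widetilde G$, the $C^*$-algebra $\cT^{(\lambda)}(\cS_g)$ is commutative on $\cH^2_\lambda(D)$ for every $\lambda>p-1$.
\end{theorem}
\begin{proof}
For $z,w\in D$ the polynomial $\zeta\mapsto h(\zeta z,w)$ has degree at most $r$ and no zeros in the closed unit disk. Hence $|\im\log h|\leq r\pi/2$, and $\im\ell_g$ is bounded. It follows that $T_{e^{-s\ell_g}}$ and $T_{e^{-s\overline{\ell_g}}}$ are holomorphic in $s$ for $\re s>0$, and we need only consider exponents $s,t>p-1$. In view of Proposition~\ref{prop:mixed}, and by taking adjoints, it remains to prove that $T_{e^{-s\ell_g}}$ commutes with $T_{e^{-t\ell_g}}$.

For $|\zeta|\leq1$ put
\[
 f^s_{g,\zeta}(z)=\langle\pi_s(g)\Gamma(\zeta)e_z^s,e_z^s\rangle=h_z^s\,j(g^{-1},z)^{s/p}\,h(\zeta g^{-1}z,z)^{-s}.
\]
Since $\Gamma(\zeta)$ is a contraction, $|f^s_{g,\zeta}|\leq1$. For fixed polynomials $\phi,\psi$ let
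\[
 C(g,\zeta)=\big\langle[T_{f^s_{g,\zeta}},T_{f^t_{g,\zeta}}]\phi,\psi\big\rangle_\lambda.
\]
By \eqref{eq:product} and Lemma~\ref{lem:integrable}, this function is continuous in $\zeta$ on the closed disk and holomorphic in its interior. For $|\zeta|<1$, the factor $j(g^{-1},z)^{s/p}h(\zeta g^{-1}z,z)^{-s}$ is real analytic on a neighborhood of $\widetilde G\times\overline D$. So $C(g,\zeta)$ is then real analytic in $g$.

Suppose that $g$ is near the identity and that $\zeta\in\T$ is near $-1$. Then the biholomorphism $\gamma(z)=\zeta g^{-1}z$ is near $-I$, and by the implicit function theorem it has a fixed point near $0$. Thus $\gamma$ is conjugate in $G$ to an element of $K$ near $-I$, and hence to some $a\in\cU$. By \eqref{eq:ell}, the symbols $f^s_{g,\zeta}$ and $f^t_{g,\zeta}$ are constant multiples of $e^{-s\ell_{g'}}$ and $e^{-t\ell_{g'}}$, where $g'$ lifts $\gamma^{-1}$. They are therefore constant multiples of the translates of $v_a^{-s}$ and $v_a^{-t}$ by one and the same element of $G$. Lemma~\ref{lem:torus} and (a) of Section~\ref{sec:Bergman} give $C(g,\zeta)=0$.

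So, for $g$ near the identity, $C(g,\cdot)$ vanishes on an arc of the unit circle, and hence on the whole disk. By analyticity in $g$, we have $C(g,\zeta)=0$ for all $g\in\widetilde G$ and $|\zeta|<1$. Letting $\zeta\to1$ completes the proof.
\end{proof}

\begin{example}
Let $D$ be the unit disk, and let $g^{-1}$ be represented by $\left(\begin{smallmatrix}\alpha&\beta\\ \overline\beta&\overline\alpha\end{smallmatrix}\right)\in\SU(1,1)$, different from $\pm I$. Then
\[
 e^{\ell_g(z)}=\re\alpha+i\,\frac{2\im(\overline\beta z)-(1+|z|^2)\im\alpha}{1-|z|^2}.
\]
The level curves of this function are the cycles preserved by the one-parameter group through $g$. They form an elliptic, parabolic or hyperbolic pencil according to the type of $g$. So the three pencils of \cite{GQV} are the one-dimensional case of Theorem~\ref{thm:automorphism}.
\end{example}

\section{Commuting Toeplitz operators: unit ball case}
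\label{sec:ball}
Let $D=\B^n$ with $n\geq2$, so that $h(z,w)=1-(z|w)$ and $p=n+1$. Here $\cA_a\subset\cA^\bT$ is of group type, and we need another pencil. Fix $\theta_1,\theta_2>0$ with $\theta_1+\theta_2=1$, and put
\begin{gather*}
 q=\theta_1z_1^2+\theta_2z_2^2,\qquad b=1-|z_1|^2-|z_2|^2,\\
 N=1-2\theta_1|z_1|^2-2\theta_2|z_2|^2+|q|^2,\qquad u=N/b.
\end{gather*}
Note that $N=(1-|(z|e_+)|^2)(1-|(z|e_-)|^2)$ for the unit vectors $e_\pm=(\sqrt{\theta_1},\pm i\sqrt{\theta_2},0,\dots,0)$, and that $(e_+|e_-)=\theta_1-\theta_2$. So for $n=2$ the function $u$ is, after a unitary change of coordinates, the one in the Introduction. Let $\cA_\theta$ be the algebra of bounded Borel functions of $u$.

We first work on $\C^2$, with $\partial_j=\partial/\partial z_j$ and
\[
 \widetilde q=\theta_2z_1^2+\theta_1z_2^2,\qquad
 \square=\frac{\partial_1^2}{\theta_1}+\frac{\partial_2^2}{\theta_2},\qquad
 Z=\frac{\theta_2}{\theta_1}z_1\partial_1+\frac{\theta_1}{\theta_2}z_2\partial_2.
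\]

\begin{lemma}\label{lem:ball}
Let $\Phi\in C^2(\R^2)$ be real-valued and positively homogeneous of degree $\nu$, and put $\Psi=\Phi(b,N)$. Then $\widetilde q\,\square\Psi-2\nu Z\Psi$ is real-valued.
\end{lemma}
\begin{proof}
Write $[f,f']=\sum_j\theta_j^{-1}\partial_jf\,\partial_jf'$. We have $\partial_jN=2\theta_j(z_j\overline q-\overline{z_j})$, $\partial_jb=-\overline{z_j}$ and $q+\widetilde q=z_1^2+z_2^2$. These give
\[
 [N,N]=4N\overline q,\quad[N,b]=2b\overline q+2\overline{\widetilde q},\quad[b,b]=\frac{\overline{\widetilde q}}{\theta_1\theta_2},\quad\square N=4\overline q,\quad\square b=0.
\]
By the chain rule and Euler's identity $N\Phi_{NN}+b\Phi_{Nb}=(\nu-1)\Phi_N$,
\[
 \square\Psi=4\nu\,\overline q\,\Phi_N+\overline{\widetilde q}\,\Big(4\Phi_{Nb}+\frac{\Phi_{bb}}{\theta_1\theta_2}\Big).
\]
Hence $\im(\widetilde q\,\square\Psi)=4\nu\Phi_N\im(\widetilde q\,\overline q)$. On the other hand, $Zb$ and $ZN-2\widetilde q\,\overline q$ are real, so $\im Z\Psi=2\Phi_N\im(\widetilde q\,\overline q)$.
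\end{proof}

\begin{theorem}\label{thm:ball}
For $n\geq2$, the $C^*$-algebra $\cT^{(\lambda)}(\cA_\theta)$ is commutative on $\cH^2_\lambda(\B^n)$ for every $\lambda>n$. If $\theta_1\neq\theta_2$, then $\cA_\theta$ is not of group type.
\end{theorem}
\begin{proof}
Suppose first that $n=2$. Put $\nu=\lambda-3$, so that $d\mu_\lambda=c_\lambda b^\nu dz$, and define
\[
 L_\nu\phi=\square(\widetilde q\,\phi)+2\nu Z\phi\qquad(\phi\in\cP).
\]
Let $F\in C_c^\infty(\R)$ be real and $\nu>2$. As in the proof of Proposition~\ref{prop:real}, the function $\Psi=b^\nu F(u)$, extended by zero, is of the form considered in Lemma~\ref{lem:ball} and belongs to $C^2_c(\C^2)$. Integration by parts gives
\[
 \int(\widetilde q\,\square\Psi-2\nu Z\Psi)\,\phi\overline\psi\,dz
 =\int\Psi\,\Big(L_\nu\phi+2\nu\Big(\frac{\theta_2}{\theta_1}+\frac{\theta_1}{\theta_2}\Big)\phi\Big)\,\overline\psi\,dz
\]
for $\phi,\psi\in\cP$. By Lemma~\ref{lem:ball} the left side is a Hermitian form, and therefore
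\[
 \int_{\B^2}F(u)\,\big((L_\nu\phi)\overline\psi-\phi\,\overline{L_\nu\psi}\big)\,b^\nu dz=0.
\]
This extends to all $\nu>-1$ by analyticity. It then extends to all bounded Borel functions $F$, because the corresponding image measure under $u$ vanishes. The case $F=1$ shows that $L_\nu$ is symmetric on $\cP\subset\cH_\lambda$. The general case then shows that $L_\nu$ commutes with every $T_{F\circ u}$.

The function $u$ is invariant under $\T$ and under $z_1\mapsto-z_1$. So the operators $T_{F\circ u}$ preserve each space spanned by the monomials $z_1^jz_2^k$ with fixed degree $j+k$ and fixed parity of $j$. We have
\[
 L_\nu(z_1^jz_2^k)=j(j-1)z_1^{j-2}z_2^{k+2}+k(k-1)z_1^{j+2}z_2^{k-2}+(\text{constant})\,z_1^jz_2^k.
\]
Thus, on each of these spaces, $L_\nu$ is tridiagonal with all entries next to the diagonal nonzero. Being self-adjoint, it has simple eigenvalues there. Hence the operators $T_{F\circ u}$ commute with each other.

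For $n>2$, write $z=(z_1,z_2,z'')$. Integration over $z''$ gives the orthogonal decomposition
\[
 \cH^2_\lambda(\B^n)=\bigoplus_{\alpha\in\N^{n-2}}(z'')^\alpha\,\cH^2_{\lambda+|\alpha|}(\B^2),
\]
where the norm on each summand is a constant multiple of the standard one. It also shows that a Toeplitz operator whose symbol depends only on $(z_1,z_2)$ acts on each summand as the Toeplitz operator on $\B^2$ with the same symbol. So commutativity follows from the case $n=2$.

Now let $\theta_1\neq\theta_2$, and suppose that $g\in G$ fixes all symbols in $\cA_\theta$, so that $u\circ g=u$. The map $g$ is linear fractional. Write its first two components as $\eta_1/\gamma$ and $\eta_2/\gamma$, where $\eta_1,\eta_2$ and the common denominator $\gamma$ of $g$ are affine functions. Clearing denominators in $u\circ g=u$ gives the polynomial identity
\[
 b\,\Big(|\gamma|^4-2|\gamma|^2\sum_j\theta_j|\eta_j|^2+|q(\eta)|^2\Big)=N\,|\gamma|^2\big(|\gamma|^2-|\eta|^2\big)
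\]
on $\C^n$. If $\gamma$ were not constant, then $b\,|q(\eta)|^2$ would vanish on the hyperplane $\gamma=0$. The function $b$ does not vanish identically on any complex hyperplane. So one of the factors $\sqrt{\theta_1}\,\eta_1\pm i\sqrt{\theta_2}\,\eta_2$ of $q(\eta)$ would be a constant multiple of $\gamma$. Then a nonzero linear functional would be constant on $g(\B^n)$, which is impossible.

Hence $g$ is an affine automorphism of the ball, and so it is unitary. The quadratic term of $u$ is $(\theta_2-\theta_1)(|z_1|^2-|z_2|^2)$, which forces $g=\diag(\zeta_1,\zeta_2,g'')$ with $\zeta_1,\zeta_2\in\T$ and $g''$ unitary. It follows that $g$ preserves $|q|^2$, and so $\zeta_1^2=\zeta_2^2$. Thus, if $\cA_\theta\subset\cA^H$, then $H$ is compact and acts on $z_1^2$ and $z_2^2$ by the same character. By (b) of Section~\ref{sec:Bergman}, $\cT^{(\lambda)}(\cA^H)$ is not commutative for any $\lambda$.
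\end{proof}

We can now answer the question raised in the Introduction.

\begin{theorem}\label{thm:main}
Let $D$ be an irreducible bounded symmetric domain of dimension at least $2$. There is a real rational function $v$ on $D$ such that the algebra $\cA$ of all bounded Borel functions of $v$ has the following properties.
\begin{enumerate}
\item The $C^*$-algebra $\cT^{(\lambda)}(\cA)$ is commutative for every $\lambda>p-1$.
\item The algebra $\cA$ is not of group type. In particular, there is no closed subgroup $H\subset G$ and no weight $\lambda$ for which $\End_{\widetilde H}(\cH^2_\lambda(D))$ is commutative and contains $\cT^{(\lambda)}(\cA)$.
\end{enumerate}
\end{theorem}
\begin{proof}
If $r\geq2$, take $v=v_a$ with $0<a<1$ generic, and apply Theorems~\ref{thm:pencil} and \ref{thm:notgroup}. If $r=1$, take $v=u$ with $\theta_1\neq\theta_2$, and apply Theorem~\ref{thm:ball}. The last assertion follows from (a) of Section~\ref{sec:Bergman}.
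\end{proof}

\end{document}
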